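\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact Scale-Free Exponents from Local Connectivity and Communication
Trade-offs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Barbosa, Donangelo, and Souza found in simulations that power-law degree
distributions can appear on a fixed set of nodes if edges are added whenever a
local gain exceeds a local cost. We solve their model, with its rule unchanged,
for a class of hierarchical initial trees and all sublinear upgrade costs. We
prove that above an explicit cost threshold, and at every fixed density of added
edges, the degree distribution is asymptotic to $Ak^{-\tau}$ over a range that
can grow as a power of the network's size. Both $\tau$ and $A$ are given in
closed form. Below the threshold the tail is at most exponential. The same power
law arises from initial graphs of bounded degree if the gain is truncated so as
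to be strictly local. We also prove that, from the random tree of the original
simulations, no power law survives the large-size limit.
\end{abstract}

\maketitle

Large networks like the Internet and the WWW are often summarized by the
fraction $P(k)$ of their nodes that have degree $k$. Many measurements have been
fitted by $P(k)\propto k^{-\tau}$ with $\tau$ between $2$ and $3$ \cite{ab02}.
The standard explanation combines the arrival of new nodes with preferential
attachment \cite{ba99}, and for that mechanism the power law is a theorem
\cite{brst01}.

It has been harder to derive a power law from decisions that weigh benefits
against costs. The trade-off model of \cite{fkp02} has an overall degree
distribution that is far from a power law \cite{bbbcr03}. The optimization model
of \cite{bbcdk05} provably gives $\tau=2$ up to a cutoff set by its trade-off
parameter. Power laws also follow from optimizing popularity against similarity
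\cite{pksbk12} and from the equilibrium of a game among arriving nodes
\cite{acflp18}. These three successes all require node arrivals, and all
reproduce some form of preferential attachment, as do local growth rules such as
duplication \cite{v26}. On a fixed set of nodes, adding edges by linear
preferential attachment gives only an exponential tail \cite{bk12,jw21}. There,
power laws have been obtained from preassigned node weights
\cite{ccdm02,mmk04}, from preferential rewiring \cite{lhp24}, or from degrees
that rise and fall at rates that are themselves powers of the degree
\cite{yfpk26}.

Barbosa, Donangelo, and Souza \cite{bds06} proposed a mechanism with none of
these ingredients. Pairs of nodes are drawn uniformly from a fixed set, and a
pair is joined if the resulting reduction in distances outweighs the cost of the
link. They reported power laws for selected parameters in simulations with $512$
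and $1024$ nodes, and later in simulations of a geometric variant \cite{bds07}.
We know of no derivation of a power law for either model.

Here we give one for the model of \cite{bds06}. We obtain the exponent, the
amplitude, the order of the cutoff, and the exact threshold on the costs above
which the power law appears. Nodes that start with equal degrees become able to
afford almost any link once they have collected a few links by chance. They then
gain links at a common rate, and in doing so help other nodes over the same
barrier. Their number grows as an inverse power of the time remaining, so their
ages, and hence their degrees, follow a power law. The slow start of this
cascade resembles that of bootstrap percolation \cite{jltv12}, and obtaining
power laws by mixing over ages is an old idea \cite{ha99,rh02}. In the present
case the power law is already in the ages and is created by the trade-off.

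We first recall the model. It starts from a spanning tree $G^0$ on $n$ nodes.
Write $n_i$ for the current degree of node $i$ and $d_{ij}$ for the current
distance from $i$ to $j$. Let $S_i(j)$ be the set of neighbors of $i$ at
distance more than $2$ from $j$. Let $S_{ij}$ be the set of unordered pairs,
made of a neighbor of $i$ and a neighbor of $j$, that are at distance more than
$3$. Each step draws a nonadjacent pair $i,j$ uniformly and joins it if and only
if the gain
\begin{equation}
\label{gain}
g_{ij}=(d_{ij}-1)\bigl[1+|S_i(j)|+|S_j(i)|+|S_{ij}|\bigr]
\end{equation}
is larger than the cost
\begin{equation}
\label{cost}
c_{ij}=C+D\,(n_i^\gamma+n_j^\gamma).
\end{equation}
We fix $C,D\ge0$, $\gamma<1$, and any $\mu>0$. From now on $P(k)$ refers to the
moment at which $\lfloor\mu n\rfloor$ edges have been added.

Our initial trees are rooted, with all leaves at a fixed depth $H\ge3$. We call
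the leaves hosts, their parents routers, and the other nodes the core. Each
router has between $b$ and $2b$ children, and each core node between $B$ and
$2B$. We let $b\to\infty$ with $B\ge b^{17}$. Thus $b$ may grow arbitrarily
slowly with $n$, or as a small power of $n$. There are $N$ hosts and
$\varepsilon N$ other nodes, where $1/(2b)\le\varepsilon\le2/b$.

The level of a host is the number of edges it has acquired. Let $L=2H-1$, and
call a pair of levels $(x,y)$ profitable if
\begin{equation}
\label{prof}
L(x+2)(y+2)>C+D\bigl[(x+1)^\gamma+(y+1)^\gamma\bigr].
\end{equation}
Raising either level preserves profitability, because
$(C+Dl^\gamma+Dk^\gamma)/(1+k)$ is nonincreasing in $k$ for $k,l\ge1$. This is
clear for $\gamma\le0$, and for $0<\gamma<1$ the derivative has the sign of
$D(\gamma k^{\gamma-1}-l^\gamma)-D(1-\gamma)k^\gamma-C\le0$. The least $y$ for
which $(x,y)$ is profitable is therefore a nonincreasing function $\theta(x)$,
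finite because $\gamma<1$. Define
\begin{equation}
\label{mJ}
\begin{gathered}
M=\theta(0),\qquad m=\min\{x:\theta(x)\le x\},\\
J=\theta(m-1)-m+1\quad\text{(if $m\ge1$)}.
\end{gathered}
\end{equation}
The condition $M\ge2$ is the same as
\begin{equation}
\label{threshold}
C+D(1+2^\gamma)\ge6L,
\end{equation}
and it implies $m,J\ge1$ and $Jm\ge2$.

Our main result is the following. \emph{If (\ref{threshold}) holds, then with
probability tending to one $\lfloor\mu n\rfloor$ edges do get added and}
\begin{equation}
\label{main}
P(k)=[1+o(1)]\,A\,k^{-\tau},\qquad \tau=2+\frac{J}{Jm-1},
\end{equation}
\emph{uniformly for $k_1\le k\le k_2$, for any $k_1\to\infty$ and
$k_2=o(b^{1/(\tau-1)})$. With $\alpha=\tau-2$, the amplitude is}
\begin{equation}
\label{amp}
\begin{gathered}
A=\alpha(\alpha+1)\,a\left[\frac{m!}{(Jm-1)\,a^m}\right]^{\alpha},\\
a=\frac{(m+1)\,(Jm)!}{(Jm+J)!}.
\end{gathered}
\end{equation}
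\emph{If (\ref{threshold}) fails, then there is a $c>0$ such that, with
probability tending to one, $P(k)=O(e^{-ck}+b^{-3})$ for all $k<b$.}

Neither $\tau$ nor $A$ depends on $\mu$, so the edge density needs no tuning.
Every node counted in (\ref{main}) is a host and began with degree $1$. We have
$2<\tau\le3$ exactly when $m\ge2$, that is, when $C+2^{\gamma+1}D\ge9L$. The
exponent descends toward $2$ in steps as $C$ grows (Table~\ref{tab}). For the
reference values of \cite{bds06}, which are $C=100$, $D=0.1$, and $\gamma=0.9$,
trees with $H=3$ give $m=3$ and $J=2$. Hence $\tau=12/5$ and $A\approx1.02$.

\begin{table}
\caption{First steps of the exponent (\ref{main}) for $D=0$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
$C/L$ & $m$ & $J$ & $\tau$\\
\hline
$[6,8)$ & 1 & 2 & $4$\\
$[8,9)$ & 1 & 3 & $7/2$\\
$[9,12)$ & 2 & 1 & $3$\\
$[12,15)$ & 2 & 2 & $8/3$\\
$[15,16)$ & 2 & 3 & $13/5$\\
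$[16,20)$ & 3 & 1 & $5/2$\\
$[20,24)$ & 3 & 2 & $12/5$
\end{tabular}
\end{ruledtabular}
\end{table}

The proof has four steps. We reduce the rule to (\ref{prof}), show that the
process follows a set of rate equations, solve these equations, and locate the
moment of observation. Implied constants, including those in $\lesssim$ and
$\asymp$, depend only on $C$, $D$, $\gamma$, $H$, and $\mu$. The symbol $\sim$
means that a ratio tends to one. We use continuous time $t$, drawing every pair
of nodes independently at rate $1/N$ and letting draws of adjacent pairs have no
effect. This does not alter the sequence of graphs.

The first step concerns distances. They never exceed $2H$, so
$g_{ij}\le L(1+n_i)(1+n_j)$. Equality holds when $d_{ij}=2H\ge6$, since all
neighbors and all pairs of neighbors are then counted in (\ref{gain}). Two hosts
with unprofitable levels are thus never joined, and two with profitable levels
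are joined if drawn while at distance $2H$. A host and a router at distance at
least $4$ have $g_{ij}\ge3(1+n_i+n_j)$. This exceeds (\ref{cost}) for large $b$,
because $n_i+n_j\ge b$ and $\gamma<1$. Call a draw exceptional if it involves a
core node, or two hosts at distance less than $2H$, or a host and a router at
distance less than $4$.

To count the exceptional draws up to time $b$, let $\Gamma$ be the union of
$G^0$ and all pairs drawn by then. It contains the evolving graph, and each
nontree edge belongs to it independently with probability at most $b/N$. Give
rank $0$ to hosts and routers, and rank $h\ge1$ to the core nodes at depth
$H-1-h$. There are at most $N/(bB^h)$ of the latter.

Fix the depths visited by a self-avoiding path from a given host, and fix which
of its steps are tree edges. The expected number of such paths in $\Gamma$ is at
most a product of one factor per step. The factor is $1$ for an upward tree
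step, $2b$ for a downward step from a router, $2B$ for a downward step from the
core, and $bB^{-h'}$ for a nontree step to a depth of rank $h'$. If the path
ends at rank $0$, we may multiply the factor of each step from rank $h$ to rank
$h'$ by $B^{(h'-h)/2}$ without changing the product. All factors are then at
most $2\sqrt B$, and those of steps that touch a host are at most $2b$.

For paths of bounded length there are $O(1)$ patterns. In expectation, a host
therefore has $O(b^2B^{H-3/2})$ hosts within distance $2H-1$ and $O(bB)$ routers
within distance $3$. Since pairs are drawn at rate $1/N$ and $N\ge bB^{H-1}$,
these pairs contribute $O(Nb^2/\sqrt B)$ exceptional draws in expectation. The
core contributes $O(N/B)$. Put $\delta=b^{-6}$. By $B\ge b^{17}$ and Markov's
inequality, there are $o(\delta N)$ exceptional draws with probability tending
to one.

For the second step, let $U_x(t)$ be the fraction of hosts of level at least
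$x$. Apart from exceptional draws, a host of level $x$ advances exactly when it
is drawn with a nonhost or with a host of level at least $\theta(x)$. Let
$Y_0=1$ and
\begin{equation}
Y_{x+1}(t)=\int_0^t(U_x-U_{x+1})(\varepsilon+U_{\theta(x)})\,dt'.
\end{equation}
The number of these opportunities to leave level $x$ has compensator
$NY_{x+1}(t)+O(t)$, where the correction arises because no host is drawn with
itself. A draw creates at most two opportunities, so the variances of the
associated martingales at time $b$ add up, over all $x$, to $O(Nb)$. By Doob's
inequality, the probability that any of them reaches $\delta N/2$ in absolute
value is $O(b^{13}/N)=o(1)$. With probability tending to one, then,
$|U_x-Y_x|\le\delta$ for all $x$ and all $t\le b$. We work on this event.

The corresponding rate equations are
\begin{equation}
\label{rate}
\dot u_{x+1}=F_x,\qquad F_x=p_x\rho_x,
\end{equation}
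with $u_0=1$ and $u_x(0)=0$ for $x\ge1$. Here
\begin{equation}
p_x=u_x-u_{x+1},\quad w_x=\varepsilon+u_x,\quad \rho_x=w_{\theta(x)}.
\end{equation}
The equations for $u_1,\ldots,u_M$ are closed and determine the rest. The
$p_x(t)$ are the distribution of a birth process that leaves level $x$ at rate
$\rho_x(t)$, which is nondecreasing in both $x$ and $t$.

Over times as long as $b$, the Gronwall estimate of the usual
differential-equation method \cite{w95} is too weak. We use instead the
comparison technique for cooperative systems \cite{s95}. Let
$\psi(t)=4\delta(1+t)$ and $\eta=5\delta(1+b)/\varepsilon=O(b^{-4})$. We claim
that, for $x\le n$ and $t\le b$,
\begin{equation}
u_x(t-\eta t)-\psi(t)<Y_x(t)<u_x(t+\eta t)+\psi(t).
\end{equation}
This holds at $t=0$. Suppose it first fails when $Y_{x+1}$ meets its upper
bound. As $\psi+\delta\le\eta\varepsilon$, the left limits at that time satisfy
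$U_x-U_{x+1}\le p_x+2\delta$ and
$\varepsilon+U_{\theta(x)}\le(1+\eta)\rho_x$, with $p_x$ and $\rho_x$ evaluated
at $t+\eta t$. The left derivative of $Y_{x+1}$ is then at most
$(1+\eta)F_x+3\delta$. The bound has slope $(1+\eta)F_x+4\delta$, so it cannot
be reached from below. Likewise, at the lower bound the derivative would be at
least $(1-\eta)F_x-3\delta$, against a slope of $(1-\eta)F_x-4\delta$. This
proves the claim. Since $F_x\le2$, it follows that
\begin{equation}
\label{track}
|U_x(t)-u_x(t)|=O(b^{-3})\qquad(x\le n,\ t\le b).
\end{equation}

The third step is to solve (\ref{rate}) for small $\varepsilon$. Let
$\lambda(t)=\int_0^t\rho_0\,dt'$, so that $\dot\lambda=w_M$ and
$p_0=e^{-\lambda}$. Because $\rho_x\ge\rho_0$,
\begin{equation}
\label{lower}
u_x\ge\Pr[\mathrm{Poisson}(\lambda)\ge x]\ge e^{-\lambda}\lambda^x/x!.
\end{equation}
Induction on $x$ also gives
\begin{equation}
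\label{upper}
u_x\le(K\lambda)^x/x!\quad\text{if $\rho_{x-1}\le K\rho_0$ on $[0,t]$.}
\end{equation}
By (\ref{lower}) with $x=M$, and by $\dot\lambda\le2$, the time that $\lambda$
takes to pass between two fixed positive values is $\asymp1$. Define $t_0$ by
$\lambda(t_0)=1$, and let $s=t_0-t$.

Assume (\ref{threshold}), and set $\nu=J(m+1)-1$ and $V=a^m/m!$. We will find an
increasing clock $\sigma(t)\ge\lambda(t)$ with $\sigma(0)=0$, a constant
$\sigma_0\in(0,1)$, and a level $f\le M$ that have the following properties.
First,
\begin{equation}
\label{order}
\lambda\asymp\sigma^J,\quad\dot\sigma\asymp\sigma^{Jm}
\qquad(\varepsilon^{1/\nu}\le\sigma\le\sigma_0).
\end{equation}
Second, along every sequence with $\sigma\to0$ and
$\sigma^\nu/\varepsilon\to\infty$, which we call a scaling sequence,
\begin{equation}
\label{scal}
\begin{gathered}
\lambda\sim a\sigma^J,\qquad\dot\sigma\sim V\sigma^{Jm},\\
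F_{f-1}\sim aJ\nu V^2\sigma^{J+2(Jm-1)},\\
\rho_x\sim\lambda^{\theta(x)}/\theta(x)!\ \text{ and }\ \theta(x)<m
\ \text{ for }x\ge f.
\end{gathered}
\end{equation}

Consider first $J\ge2$. Take $f=m+J-1$ and $\sigma=\int_0^tw_m\,dt'$. By the
symmetry and monotonicity of (\ref{prof}), we have $f\le\theta(x)\le M$ for
$x<m$, $\theta(x)=m$ for $m\le x<f$, and $\theta(x)<m$ for $x\ge f$. The two
clocks obey the exact identity
\begin{equation}
\label{identity}
\int_0^\lambda w_m\,d\lambda'=\int_0^\sigma w_M\,d\sigma',
\end{equation}
since both sides equal $\int_0^tw_mw_M\,dt'$.

We begin by showing that few hosts wait at levels $f,\ldots,M-1$. Suppose that
$\sigma\le1$ and $w_f\le2w_M$ throughout $[0,t]$. Then (\ref{lower}) and
(\ref{upper}) give $u_x\asymp\lambda^x$ for $x\le m$, and (\ref{identity}) gives
$\lambda w_m\lesssim\sigma w_M$. Consequently
\begin{equation}
F_{f-1}\le u_mw_m\lesssim\lambda w_mu_{m-1}\lesssim\sigma w_M\rho_f.
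\end{equation}
If $F_{x-1}\le K\sigma w_M\rho_x$ on $[0,t]$, then
$\dot p_x\le\rho_x(K\sigma w_M-p_x)$. As $\sigma w_M$ is nondecreasing and
$p_x(0)=0$, this gives $p_x\le K\sigma w_M$, and in turn
$F_x\le K\sigma w_M\rho_{x+1}$. Iterating from $x=f$ to $x=M-1$ yields
\begin{equation}
\label{fast}
w_f=[1+O(\sigma)]\,w_M.
\end{equation}
Choose $\sigma_0$ so small that the factor in brackets is at most $3/2$ for
$\sigma\le\sigma_0$. By continuity, $w_f\le2w_M$ cannot fail while
$\sigma\le\sigma_0$, so (\ref{fast}) holds on this whole range.

Now (\ref{lower}) and (\ref{upper}) give $u_x=[1+O(\sigma)]\lambda^x/x!$ for
$x\le m$. For $m\le x<f$ we have $du_{x+1}/d\sigma=u_x-u_{x+1}$. Writing $I$ for
integration in $\sigma$ from $0$, we obtain
\begin{equation}
\label{middle}
u_{m+i}=[1+O(\sigma)]\,I^i[\lambda^m]/m!\qquad(0\le i<J).
\end{equation}
Insert these estimates in (\ref{identity}) and put $\phi=\lambda/\sigma^J$. The
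result is
\begin{equation}
\label{volterra}
\phi(\sigma)^{m+1}=[1+O(\sigma)]\,a\,\langle\phi(z\sigma)^m\rangle
+O(\varepsilon\sigma^{-\nu}).
\end{equation}
The brackets average over $z\in(0,1)$ with density proportional to
$z^{Jm}(1-z)^{J-1}$. Normalizing this density is what produces the constant $a$
of (\ref{amp}).

We need bounds on $\phi$ that are uniform in $\varepsilon$. Since $\lambda$
increases, $z^{Jm}\phi(z\sigma)^m\le\phi(\sigma)^m$. So (\ref{volterra}) gives
$\phi^{m+1}\lesssim\phi^m+\varepsilon\sigma^{-\nu}$, and $\phi\lesssim1$ for
$\sigma\ge\varepsilon^{1/\nu}$. For fixed $\varepsilon$ we have
$\lambda\sim\sigma$, and hence $\phi\to\infty$, as $\sigma\to0$. Thus $\phi$
attains a minimum on $(0,\sigma_0]$. If $\lambda\ge\sigma/2$ at the minimum,
then $\phi\ge1/2$. Otherwise, (\ref{identity}) and $w_M\ge w_f/2$ give
$\int u_m\,d\lambda\ge I[u_f]/2$ there. This means that
$\phi^{m+1}\gtrsim\langle\phi(z\sigma)^m\rangle\ge\phi^m$. In both cases
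$\phi\gtrsim1$. As $\nu>Jm$, (\ref{order}) follows.

Let $\phi_+$ and $\phi_-$ be the supremum and the infimum of the limit points of
$\phi$ along all scaling sequences. Both are positive and finite. Replacing
$\sigma$ by $z\sigma$, with $z$ fixed, gives another scaling sequence. The
integrand in (\ref{volterra}) is bounded, so Fatou's lemma gives
$\phi_+^{m+1}\le a\phi_+^m$ and $\phi_-^{m+1}\ge a\phi_-^m$. Therefore
$\phi\to a$. Bounded convergence in (\ref{middle}) now gives
$w_m\sim V\sigma^{Jm}$ and
\begin{equation}
p_{f-1}\sim u_{f-1}\sim\frac{(Jm)!}{(\nu-1)!}\,V\sigma^{\nu-1}
=aJ\nu V\sigma^{\nu-1}.
\end{equation}
Since $F_{f-1}=p_{f-1}w_m$ and $\varepsilon=o(\lambda^m)$, this proves
(\ref{scal}).

Next let $J=1$, so that $m\ge2$, $a=1$, and $\nu=m$. Take $\sigma=\lambda$,
$\sigma_0=1/2$, and $f=\theta(m-2)$. Now $f\le\theta(x)\le M$ for $x\le m-2$,
and $\theta(m-1)=m$. Also $\theta(x)=m-1$ for $m\le x<f$, and
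$\theta(x)\le m-2$ for $x\ge f$. As $\dot w_m=p_{m-1}w_m$, the ratios
$R_x=w_x/w_m$ satisfy, for $x\ge m$,
\begin{equation}
\label{ratios}
\frac{dR_{x+1}}{d\ln w_m}=\kappa_x(R_x-R_{x+1})-R_{x+1},
\end{equation}
where $\kappa_x=\rho_x/p_{m-1}\ge1$. The ratios start at $1$ and the right side
is at least $R_x-2R_{x+1}$, so $R_x\ge2^{m-x}$ by induction. Hence
$w_M\asymp w_m$. By (\ref{lower}) and (\ref{upper}), $u_x\asymp\lambda^x$ for
$x\le m$ and $\lambda\le1$. This gives
$\dot\lambda\asymp\varepsilon+\lambda^m$ and proves (\ref{order}).

Along a scaling sequence, $\kappa_x\to1$ for $m\le x<f$ and $\kappa_x\to\infty$
for $x\ge f$. Lowering $\ln w_m$ by a bounded amount gives another scaling
sequence. By (\ref{ratios}), $R_{x+1}$ relaxes toward
$R_x\kappa_x/(\kappa_x+1)$ at a rate of at least $1$. Integrating over an
arbitrarily long fixed interval of $\ln w_m$, we find inductively that
$R_x\to2^{m-\min(x,f)}$. Therefore $\rho_x/\rho_0$ tends to $1$ for $x\le m-2$
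and to $2^{f-m}$ for $x=m-1$.

Bounded convergence in $u_{x+1}=\int p_x(\rho_x/\rho_0)\,d\lambda$ then gives
$u_x\sim\lambda^x/x!$ for $x<m$ and $u_m\sim2^{f-m}\lambda^m/m!$. The powers of
$2$ cancel in $\dot\lambda=R_Mw_m\sim\lambda^m/m!$. Finally, $F_{f-1}$ equals
$p_{m-1}w_m$ if $f=m$ and $(R_{f-1}-R_f)w_mw_{m-1}$ if $f>m$. In both cases
$F_{f-1}\sim w_{m-1}w_M\sim mV^2\lambda^{2m-1}$. This proves (\ref{scal}) for
$J=1$.

We now treat both cases together and return to the time $t$. The clock reaches
$\sigma_0$ when $s\asymp1$. Integrating (\ref{order}) then shows that
$s\asymp\sigma^{1-Jm}$ for $\varepsilon^{1/\nu}\le\sigma\le\sigma_0$. Since
$\dot\lambda\ge\varepsilon$, reaching $\sigma=\varepsilon^{1/\nu}$ takes a time
of at most $\lambda/\varepsilon\lesssim\varepsilon^{(1-Jm)/\nu}$. As
$\nu/(Jm-1)=\tau-1$, we conclude that
\begin{equation}
\label{t0}
t_0\asymp b^{1/(\tau-1)}=o(b).
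\end{equation}
Moreover, every sequence with $s\to\infty$ and $s=o(t_0)$ is a scaling sequence.
Along it, dominated convergence in $\int d\sigma/\dot\sigma$ gives
$s\sim\sigma^{1-Jm}/[V(Jm-1)]$. Substituting in (\ref{scal}),
\begin{equation}
\label{flux}
\begin{gathered}
\lambda\sim a\,[V(Jm-1)s]^{-\alpha},\\
F_{f-1}\sim\alpha(\alpha+1)\lambda/s^2\sim As^{-\tau}.
\end{gathered}
\end{equation}

This flux passes unchanged, to leading order, through the levels $f\le x<M$.
Indeed, suppose that $F_{x-1}\sim As^{-\tau}$ along all such sequences. The rate
$\rho_x$ is asymptotic to a constant times $s^{-\beta}$, where
$\beta=\alpha\theta(x)\le\alpha(m-1)<1$. Solve $\dot p_x=F_{x-1}-\rho_xp_x$ over
the preceding time interval of length $s^{(1+\beta)/2}=o(s)$. On it, $F_{x-1}$
and $\rho_x$ are constant up to factors $1+o(1)$, and the initial value is
damped faster than any power of $s$. Hence $F_x=\rho_xp_x\sim F_{x-1}$. By
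induction, $F_{M-1}\sim As^{-\tau}$.

From level $M$ upward all rates equal $1+\varepsilon$. So, for $x\ge M$,
\begin{equation}
\label{age}
p_x(t)=\frac1{1+\varepsilon}\,
\mathrm E\left[F_{M-1}\!\left(t-\frac{Z}{1+\varepsilon}\right)\right].
\end{equation}
Here $Z$ is a sum of $x-M+1$ independent exponential variables of mean $1$, and
$F_{M-1}$ is zero at negative times. The probability that $|Z-x|>x^{2/3}$ decays
faster than any power of $x$, and $F_{M-1}\le2$. Therefore
\begin{equation}
\label{px}
p_x(t)\sim Ax^{-\tau}
\end{equation}
whenever $x\to\infty$, $x=o(t_0)$, and $t=t_0+O(1)$.

The fourth step is to check that the $\lfloor\mu n\rfloor$th edge is added at a
time $t_0+O(1)$. At most $N\sum_{x=1}^MU_x$ edges have been added between two
hosts that were both below level $M$. Draws that involve any other node occur at
a rate of at most $n(\varepsilon+U_M)$, and their number differs from its
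compensator by a martingale of variance $O(nb)$. By (\ref{track}) and
$u_x\le u_1\le\lambda$ for $x\ge1$, at most $n[(M+1)\lambda+o(1)]$ edges have
been added, with probability tending to one. This is less than
$\lfloor\mu n\rfloor$ when $\lambda=\mu/(M+2)$. In the other direction, at least
$(N/2)\sum_{x=1}^XU_x$ edges have been added, for any $X$. By (\ref{lower}) and
(\ref{track}), this exceeds $\mu n$ when $\lambda=2\mu+2$ and $X$ is a large
constant. Both values of $\lambda$ are attained at times $t_0+O(1)$.

Only hosts can have degree $k<b$. So (\ref{track}) gives
$P(k)=(N/n)p_{k-1}+O(b^{-3})$ at the moment of observation. For
$k\le b^{1/(\tau-1)}$ we have $k^{-\tau}\ge b^{-2}$, which makes the error
negligible. Hence (\ref{px}) proves (\ref{main}). The order of the upper limit
on $k$ is the true cutoff for hosts, since a host is drawn only about $t_0$
times in all.

If (\ref{threshold}) fails, then $M\le1$. For $M=0$, the $p_x$ are Poisson with
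mean $(1+\varepsilon)t$, and $t_0\le1$. For $M=1$ we have
$\dot w_1=e^{-\lambda}w_1\ge cw_1$ up to time $t_0+O(1)$, for some $c>0$. As
$\varepsilon\le w_1\le2$, this gives $t_0=O(\ln b)$ and
$F_0(t-r)\le w_1(t-r)\le2e^{-cr}$. Then (\ref{age}) yields
$p_x\le2(1+c/2)^{-x}$. The first, second, and fourth steps apply unchanged in
both cases, and the proof of the main result is complete.

The large degrees in $G^0$ served only to supply a few nodes that accept almost
any link and to hold the typical distance fixed. They can be dispensed with if
routes are traced only to a bounded depth. Fix an integer $L\ge5$ and replace
the factor $d_{ij}-1$ in (\ref{gain}) by $\min(d_{ij}-1,L)$, which makes the
rule strictly local. Fix $k_0\ge1$, and define $M$, $m$, and $J$ from
(\ref{prof}) with the degrees $x+k_0$ and $y+k_0$ in place of $x+1$ and $y+1$.
Let $G^0$ be any connected graph of bounded maximum degree in which $N$ hosts
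have degree $k_0$ and the other $\varepsilon N$ nodes have degree at least
$k_0+M$. One example is a ring with chords among a few of its nodes. \emph{If
$M\ge2$, $b=1/\varepsilon\to\infty$, and $N\ge b^{L+9}$, then the degree
distribution of the hosts satisfies (\ref{main}) and (\ref{amp}).}

Only the first step of the proof changes. The gain is again at most
$L(1+n_i)(1+n_j)$, now with equality whenever $d_{ij}>L$. At such distances a
nonhost is joined to any host with which it is drawn, by the definition of $M$.
Call a draw exceptional if $d_{ij}\le L$. Counting paths, a node has on average
$O(b^L)$ nodes within distance $L$ in $\Gamma$. The expected number of
exceptional draws is thus $O(b^{L+1})=o(\delta N)$. Also $b^{13}/N\to0$, so the
remaining steps apply.

With the untruncated gain, by contrast, large initial degrees are indispensable.
\emph{Suppose that the degree of a random node of $G^0$ is uniformly integrable
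as $n\to\infty$. Then, for any fixed $C$, $D$, $\gamma$, and $\mu$, only $o(n)$
of the first $\mu n$ steps fail to add an edge, in expectation. The degree of a
random node is therefore asymptotically its initial degree plus an independent
Poisson variable of mean $2\mu$.}

To prove this, draw pairs at rate $1/n$ and form $\Gamma$ at time $2\mu+1$. Its
degrees are still uniformly integrable. So if a node set contains a small
expected fraction of all nodes, then so does its neighborhood, uniformly in $n$.
Iterating $r$ times, the expected fraction of nodes within distance $r$ of a
node of degree above $\Delta$ tends to $0$ as $\Delta\to\infty$. Every other
node has at most $(\Delta+1)^r$ nodes within distance $r$. For each fixed $r$,
the expected number of pairs within distance $r$ is thus $o(n^2)$. Since
$g_{ij}\ge d_{ij}-1$, a pair is accepted if both degrees are at most $\Delta$
and $d_{ij}>1+C+2D\max(1,\Delta^\gamma)$. Letting $n\to\infty$ and then
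$\Delta\to\infty$ shows that $o(n)$ draws are rejected. These affect the degrees
of only $o(n)$ nodes, which proves the claim.

This applies to the tree used in the simulations of \cite{bds06}, built by
adding uniformly random edges that close no cycle. Aldous \cite{a90} showed that
the degree of a node in that tree converges in distribution to
$1+\mathrm{Poisson}(\Phi(\xi))$, where $\xi$ is uniform on $(0,1)$ and
\begin{equation}
\Phi(\xi)=\int_0^\xi\frac{\ln(1/y)}{1-y}\,dy\le\frac{\pi^2}{6}.
\end{equation}
This law has mean $2$, which is also the limit of the mean degrees, so the
degrees are uniformly integrable. After $\mu n$ steps, the average degree
distribution therefore tends to that of $1+\mathrm{Poisson}(\Phi(\xi)+2\mu)$,
which decays faster than any exponential. The power laws fitted in \cite{bds06}
after $3000n$ steps cannot persist in the limiting distribution at fixed
parameters.

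The trade-off of \cite{bds06} does, then, produce scale-free networks without
node arrivals, rewiring, or preferential selection, provided the distances that
enter the gain are held bounded as above. The restriction to sublinear costs is
close to necessary. If $\gamma>1$, $D>0$, and $C+2D\ge4L$, then for large $b$ no
host of a hierarchical tree ever gains an edge, because $2L(1+k)<Dk^\gamma$ for
all $k\ge b$. Our results are asymptotic, and the exponent $17$ in the condition
on $B$ has not been optimized. They do not predict the exponents or the two
regimes fitted in \cite{bds06} for $n\le1024$. Whether the random tree yields a
power law when $C$ grows with $n$ remains open.

\end{document}
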